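\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\title{Equivalence to a strict higher category is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{section}

\newcommand{\Cat}{\mathcal{C}\mathit{at}}
\newcommand{\Bicat}{\mathcal{B}\mathit{icat}}
\newcommand{\PsAlg}[1]{\mathcal{P}\mathit{s}\text{-}#1\text{-}\mathcal{A}\mathit{lg}}
\newcommand{\TC}{T_{\Cat}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
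\maketitle

\begin{abstract}
We show that no algorithm can decide whether a finite weak 4-category is equivalent to a strict one.
The same holds for finite pseudoalgebras over the 2-monad whose strict algebras are strict 3-categories.
Thus no finite list of computable obstructions can account for the failure of strictification.
The proof simulates a Turing machine by interchanging 2-cells in a finite Gray-category.
On the positive side, for an arbitrary 2-monad on categories or on $\Cat$-enriched graphs, a pseudoalgebra is equivalent to a strict one exactly when it maps faithfully to a strict one.
We also show that every iconic tricategory is equivalent, as a pseudoalgebra, to a Gray-category, which answers a question of Shulman.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Every bicategory is biequivalent to a strict 2-category, but from dimension three onwards there are weak higher categories with no strict model~\cite{gps}.
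Once a strictification theorem is known to fail, one wants to know which weak structures satisfy it anyway.
The familiar obstructions are quite concrete.
A non-symmetric braiding prevents a tricategory from being strict, and a nontrivial Whitehead product does the same for a simply connected higher groupoid~\cite{simpson}.
Indeed, a simply connected homotopy type comes from a strict $\infty$-groupoid just when it is a product of Eilenberg--Mac Lane spaces~\cite{ara}.
One might hope that in each dimension, a sufficiently long list of such invariants would settle the matter.

The same question arises in the theory of 2-monads~\cite{bkp}.
Power~\cite{power} and Lack~\cite{lack:codescent} gave conditions on a 2-monad under which all of its pseudoalgebras can be strictified.
Shulman~\cite{shulman} showed that being finitary is not such a condition, by means of a 2-monad $\TC$ whose strict algebras are strict 3-categories and whose pseudoalgebras are the \emph{iconic} tricategories.
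This leaves the problem of recognizing the pseudoalgebras that can be strictified, whether for $\TC$ or in general.

Our main result is that in both settings the problem has no effective solution.
From any Turing machine we construct \emph{a weak 4-category with finitely many cells, which is equivalent to a strict 4-category if and only if the machine runs forever}.
We also construct a finite pseudo $\TC$-algebra with the corresponding property.
It follows that strictifiability is not expressible by finitely many axioms, and that there is a particular finite 4-category whose strictifiability cannot be proved in ZFC, although it is true if ZFC is consistent.
All the Eckmann--Hilton braidings in these examples are trivial, so the obstruction is different from the classical one.

\begin{rmk}\label{rmk:finite}
It matters that the examples are \emph{finite}, and not merely finitely presented.
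For finitely presented structures one expects undecidability, inherited from the word problem for monoids.
Our examples are given by their multiplication tables, so one can check mechanically whether any given diagram in them commutes.
What cannot be checked is whether every diagram which would have to commute in a strict model actually does.
\end{rmk}

The construction has two ingredients.
Suppose that $\alpha$ and $\beta$ are 2-cells in a Gray-category, with a 1-cell $w$ between them.
Interchanging $\alpha$ and $\beta$ changes the 1-cells by which each is whiskered.
If composition of 1-cells is not cancellative, different choices of $w$ can give rise to the same whiskered cells, and then interchange behaves like a rewriting system.
A single copy of $\alpha$ moving through a long composite of $\beta$'s can imitate the head of a Turing machine moving along its tape.
This suffices for $\TC$, whose equivalences do not alter the 1-cells.
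A general equivalence of higher categories could resolve the 1-cells and so destroy the failure of cancellation.
The second ingredient prevents this: we go up one dimension, and arrange for the required equations to be instances of the interchange law, which every strict model has to obey.

We know of no earlier undecidability result for strictification, but several ideas in the proof have precedents.
The use of a deterministic machine to control a reversible rewriting system is due to Post~\cite{post}.
The behavior of floating vertices in string diagrams was analyzed by Delpeuch and Vicary~\cite{dv}.
Guiraud and Malbos~\cite{gm} showed that interchange can make a finite convergent presentation require infinitely many coherence conditions, and Henry~\cite{henry} found pasting diagrams that are not contractible.
Recent work on \emph{semi}-strictness, such as~\cite{ch,bl}, concerns the complementary question of how much can always be made strict.

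In \S\ref{sec:2monads} we give a necessary and sufficient condition for a pseudoalgebra to be strictifiable, with no hypothesis on the 2-monad.
In \S\ref{sec:gray} we show that every pseudo $\TC$-algebra is equivalent to a Gray-category, so that interchange is the only source of difficulty.
The main theorem does not depend on these two results.
In \S\ref{sec:machines} we encode a machine by noncrossing partitions, in \S\ref{sec:diagrams} we realize the partitions by string diagrams, and in \S\ref{sec:interchange} we build a finite Gray-category from them.
Finally, in \S\ref{sec:four} we pass to dimension four and prove the main theorem.

\section{Strictifiable pseudoalgebras}
\label{sec:2monads}

All our 2-monads are strict, and $\PsAlg{T}$ denotes the 2-category of pseudo $T$-algebras and pseudo $T$-morphisms.
We call a pseudoalgebra \textbf{strictifiable} if it is equivalent in $\PsAlg{T}$ to a strict algebra.
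Recall that a pseudoalgebra structure can be transported along an equivalence of underlying objects, or along an invertible 2-cell out of its structure map.
Recall also that a pseudo morphism is an equivalence as soon as its underlying map is~\cite{kelly}.

Let $\cK_n$ be the 2-category of $\Cat$-enriched $n$-graphs, so that $\cK_0=\Cat$ and $\cK_{n+1}$ consists of graphs enriched in $\cK_n$~\cite[\S\S3--5]{shulman}.
For $n>0$, an object of $\cK_n$ is a globular set of cells of dimension less than $n$, together with a category for each parallel pair of $(n-1)$-cells.
There are 2-cells only between maps that agree on the globular set, and they are families of natural transformations.
We call a map \textbf{faithful} if it is faithful on each of these categories.

\begin{thm}\label{thm:faithful}
Let $T$ be any 2-monad on $\cK_n$.
A pseudo $T$-algebra is strictifiable if and only if it admits a faithful pseudo morphism to a strict $T$-algebra.
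\end{thm}
\begin{proof}
Equivalences are faithful, so the condition is necessary.
Conversely, let $f\colon A\to B$ be a faithful pseudo morphism, where $(B,b)$ is strict.

We first factor the underlying map of $f$, up to isomorphism, as an equivalence $A\to A'$ followed by a map $p\colon A'\to B$ along which invertible 2-cells lift uniquely.
It is enough to treat $n=0$, since in general we can keep the globular set of $A$ and deal with its categories one at a time.
Consider the category of pairs consisting of an object $x\in A$ and an isomorphism out of $fx$.
It is equivalent to $A$, and taking codomains gives a faithful isofibration from it to $B$.
Regard two of its objects as equivalent if they are joined by an isomorphism lying over an identity, and let $A'$ be a full subcategory containing one object from each class.
Isomorphisms still lift to $A'$.
Two lifts differ by an isomorphism over an identity, which is an automorphism by the choice of $A'$, and hence an identity by faithfulness.

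Now transport the structure of $A$ to a structure $a'\colon TA'\to A'$, so that $p$ becomes a pseudo morphism with constraint $\bar p\colon b\circ Tp\cong p\circ a'$.
Lift $\bar p$ to an isomorphism $a''\cong a'$, and transport the structure along this as well.
Then $p\colon (A',a'')\to(B,b)$ is a strict morphism.
It therefore carries the associativity and unit constraints of $A'$ to those of $B$, which are identities.
By uniqueness of lifts, the constraints of $A'$ are identities.
\end{proof}

If $T$ is accessible, then by~\cite{lack:codescent} each pseudoalgebra $A$ has a universal pseudo morphism $\eta_A$ to a strict algebra.
Any pseudo morphism to a strict algebra factors through $\eta_A$, so we obtain:

\begin{cor}\label{cor:unit}
For an accessible 2-monad on $\cK_n$, a pseudoalgebra $A$ is strictifiable if and only if $\eta_A$ is faithful.\qed
\end{cor}

Thus the only thing that can go wrong is that some diagram in $A$ fails to commute, although strictness would force it to.
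We will see that this can be impossible to detect.

\section{Gray-categories}
\label{sec:gray}

Let $\Bicat$ be the 2-category of bicategories, pseudofunctors, and icons~\cite{lack:icons}.
A \textbf{pseudo $\Bicat$-category} has a set of objects, hom-bicategories, composition and unit pseudofunctors, and invertible icons for associativity and units which satisfy the pentagon and triangle axioms.
Its objects and 1-cells form an ordinary category, the \textbf{underlying category}.
By~\cite[\S6]{shulman}, there is a finitary 2-monad $\TC$ on $\cK_2$ whose strict algebras are strict 3-categories, and $\PsAlg{\TC}$ is 2-equivalent to the 2-category of pseudo $\Bicat$-categories; these are the iconic tricategories.
A morphism is an equivalence just when it is bijective on objects and 1-cells, and is an equivalence on each category of 2- and 3-cells.

We write composites in diagrammatic order, using juxtaposition along objects and a semicolon along 1-cells.
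A \textbf{Gray-category} has hom-2-categories, on which its 1-cells act from both sides by 2-functors, strictly associatively and unitally.
For 2-cells $x\colon u\Rightarrow u'$ and $y\colon v\Rightarrow v'$ meeting at an object, it also has an invertible \textbf{interchanger}
\[ \Sigma(x,y)\colon\ xv\,;\,u'y \longrightarrow uy\,;\,xv'. \]
This is natural in $x$ and $y$, preserves identities and composites in each variable, and commutes with whiskering; in particular $\Sigma(xw,y)=\Sigma(x,wy)$.
A Gray-category is a strict 3-category when all its interchangers are identities.

Equivalently, a Gray-category is a pseudo $\Bicat$-category whose homs are 2-categories, whose constraint icons are identities, whose units are strict, and whose composition pseudofunctors are \emph{cubical}~\cite{gps,gurski}.
The last condition means that they are strict in each variable separately, and that their constraint for the composite $(x,1);(1,y)$ is an identity.

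The final remark of~\cite{shulman} asks whether one can show by 2-categorical methods that iconic tricategories are equivalent to Gray-categories.
One can, and the equivalence leaves the underlying category unchanged.

\begin{thm}\label{thm:gray}
Every pseudo $\TC$-algebra is equivalent in $\PsAlg{\TC}$ to a Gray-category.
\end{thm}
\begin{proof}
Let $A$ be a pseudo $\Bicat$-category with composition $\otimes$ and underlying category $B$.
A pseudofunctor from $1$ to a bicategory is determined, up to a unique icon, by the object it picks out.
Hence the 1-cells of $A$ give whiskering pseudofunctors $L_u=u\otimes-$ and $R_v=-\otimes v$, and the constraints of $A$ restrict to coherent invertible icons
\begin{equation}\label{eq:whisker}
\begin{gathered}
L_{uu'}\cong L_u\circ L_{u'},\qquad L_u\circ R_v\cong R_v\circ L_u,\qquad R_{vv'}\cong R_{v'}\circ R_v,\\
L_1\cong 1,\qquad R_1\cong 1.
\end{gathered}
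\end{equation}
Such data amount to a pseudofunctor $F\colon D\to\Bicat$, where $D=B^{\op}\times B$.

The 2-category $\Bicat$ has pseudo limits, since it consists of the algebras and pseudo morphisms for a 2-monad~\cite{lack:icons,bkp}.
The pseudo limit of $F$ weighted by $D(d,-)$ is strictly functorial in $d$, and by the bicategorical Yoneda lemma it is pseudonaturally equivalent to $Fd$.
Next, the inclusion into $\Bicat$ of 2-categories, 2-functors, and icons has a left 2-adjoint whose unit is an equivalence~\cite{lp}.
Applying it, we see that $F$ is equivalent to a strict functor $G$ taking values in 2-categories and 2-functors.

Transport the structure of $A$ along this equivalence.
Then the homs of $A$ are 2-categories, and we may take the pseudofunctors out of $1$ above, including the units, to be strict.
We have invertible icons $L_u\cong G(u,1)$ and $R_v\cong G(1,v)$ which carry~\eqref{eq:whisker} to identities.
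For $x\colon u\Rightarrow u'$ and $y\colon v\Rightarrow v'$, these icons and the constraint of $\otimes$ give an isomorphism
\[ x\otimes y\;\cong\;(x\otimes 1_v)\,;\,(1_{u'}\otimes y)\;\cong\;G(1,v)(x)\,;\,G(u',1)(y). \]
Transporting $\otimes$ along these isomorphisms gives a new pseudofunctor.
When $x$ or $y$ is an identity, the unit axioms for pseudofunctors and icons reduce the isomorphism to a component of $L_u\cong G(u,1)$ or $R_v\cong G(1,v)$.
So the new composition restricts to $G$ in each variable, and it is cubical by construction.

After this second transport, the icons~\eqref{eq:whisker} are identities.
In other words, the unit constraints of $A$ are identities, and its associativity icon is an identity at every triple of 2-cells two of which are identities.
The source and target of that icon are cubical functors of three variables, so both preserve the decomposition $(x,y,z)=(x,1,1);(1,y,1);(1,1,z)$ strictly.
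The icon axiom now shows that all its components are identities.
\end{proof}

\section{Machines and partitions}
\label{sec:machines}

We use a variant of Turing machines in which the tape is finite and the head sits between two cells.
A \textbf{machine} $M$ has a finite set $Q$ of states, each of which faces either left or right, and a partial function $\delta\colon Q\times\{0,1\}\to Q\times\{0,1\}$.
A configuration is a finite string of bits with one state inserted.
If $\delta(q,\gamma)=(q',\gamma')$, the machine replaces $q\gamma$ by $\gamma'q'$ when $q$ faces right, and $\gamma q$ by $q'\gamma'$ when $q$ faces left.
Thus every transition is a replacement, in one direction or the other, of the form
\begin{equation}\label{eq:rule}
l\,\gamma^+\ \longleftrightarrow\ \gamma^-\,r,
\end{equation}
with $l,r$ states and $\gamma^\pm$ bits.
There are two distinct special states: $q_0$, which no transition enters, and $q_1$, which no transition leaves.
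We say that $M$ \textbf{accepts} if some configuration in state $q_0$ leads to one in state $q_1$.

From a Turing machine $N$ with a one-sided tape, one can compute a machine $M$ which accepts if and only if $N$ halts on the empty tape.
Namely, encode the alphabet of $N$ and two end markers by blocks of bits of a fixed length.
From state $q_0$, let $M$ check that to its right there is a left marker, then some blanks, then a right marker, and let it then simulate $N$ between the markers.
It enters $q_1$ if $N$ halts, and gets stuck if the check fails or $N$ runs out of room.
By adding unreachable states, we may assume that all four values of $(\gamma^-,\gamma^+)$ occur in~\eqref{eq:rule}.

We now turn acceptance into a statement about loops.
A \textbf{rule} $\rho$ is a transition together with an element $\epsilon\in\Z/2$.
It is the replacement~\eqref{eq:rule} in which each state other than $q_0$ and $q_1$ is decorated with $\epsilon$.
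We write $l(\rho)$, $r(\rho)$ for these decorated states and $\gamma^\pm(\rho)$ for the bits.
The \textbf{weight} $\wt(\rho)\in\Z/2$ is $\epsilon$ if the transition leaves $q_0$, and $0$ otherwise.
Let $\Gamma$ be the undirected graph whose vertices are configurations with decorated states, and whose edges are applications of rules.

\begin{lem}\label{lem:machine}
The graph $\Gamma$ has a closed walk of odd weight if and only if $M$ accepts.
\end{lem}
\begin{proof}
An accepting run can be decorated with either value of $\epsilon$.
This gives two walks with the same endpoints, of weights $0$ and $1$.

Suppose that $M$ does not accept.
For a vertex $c$ whose state is decorated with $\epsilon$, put $\Phi(c)=\epsilon$ if the run of $M$ from $c$ never reaches $q_1$.
Put $\Phi(c)=0$ in all other cases.
Since $M$ is deterministic, $\Phi$ is unchanged by every transition that does not leave $q_0$.
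A transition leaving $q_0$ produces a configuration that never reaches $q_1$, so it changes $\Phi$ by $\epsilon$.
Thus the weight of any walk is the difference of the values of $\Phi$ at its ends.
\end{proof}

A rule has four attributes $l$, $r$, $\gamma^-$, $\gamma^+$, and so there are four partitions of the set $R$ of rules.
String diagrams in the plane can only realize \textbf{noncrossing} partitions of an ordered set.
These are the ones with no $w_1<w_2<w_3<w_4$ such that $w_1,w_3$ lie in one block and $w_2,w_4$ in another.
The two partitions by bits can be made noncrossing.
We will build up the partitions by states one pair at a time.

Let $Z$ consist of two symbols $\rho_l$ and $\rho_r$ for each rule $\rho$, whose \textbf{states} are defined to be $l(\rho)$ and $r(\rho)$ respectively.
Put $W=R\sqcup Z$, and order it as follows.
First come the rules, sorted so that $(\gamma^-,\gamma^+)$ takes the values $00,01,11,10$ in turn.
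Then come the $\rho_l$ in the reverse order, and then the $\rho_r$ in the reverse order.
We identify $W$ with $\{1,\dots,m\}$ and consider the following partitions, in which any element not mentioned forms a block by itself.
\begin{enumerate}
\item $P^\pm$ has the blocks $\{\rho\mid\gamma^\pm(\rho)=0\}$, $\{\rho\mid\gamma^\pm(\rho)=1\}$, and $Z$.
\item $P_0$ has the blocks $\{\rho,\rho_l\}$, and $P_1$ has the blocks $\{\rho,\rho_r\}$.
\item $P_2,\dots,P_{d-1}$ each have one block $\{z,z'\}$, and these blocks run through all pairs of distinct elements of $Z$ having the same state.
\end{enumerate}
They are all noncrossing, and $P^-\neq P^+$.
We read the index of $P_k$ modulo $d$.
If a block of $P_k$ meets $Z$, then its elements in $Z$ all have the same state, which we call the state of the block.

A \textbf{tile} is a pair $(\rho,0)$ with $\rho\in R$, of weight $\wt(\rho)$, or a pair $(z,k)$ with $z\in Z$ and $k\neq0$, of weight $0$.
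Tiles of the first kind will be the cells of the tape.
Those of the second kind will be wires that carry the state from one cell to the next.

\section{String diagrams}
\label{sec:diagrams}

Let $\cF$ be the free strict monoidal category, with unit $I$, on an object $a$ and morphisms
\[ b\colon I\to I,\qquad \kappa_\ell\colon a^\ell\to I,\qquad \lambda_\ell\colon I\to a^\ell\qquad(1\le\ell\le m+1). \]
By~\cite{js}, its morphisms are planar string diagrams up to deformation.
The generator $b$ is a vertex with no strings attached, and it can be moved freely within its region.
Put $p=a^{m+1}$, and number the gaps between and around its strings from $0$ to $m+1$.
For $w\in W$, we also write $w$ for the endomorphism $a^w\otimes b\otimes a^{m+1-w}$ of $p$.

\begin{lem}\label{lem:regions}
For each noncrossing partition $P$ of $W$ there are morphisms $f_P\colon I\to p$ and $g_P\colon p\to I$ with the following property.
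For $w\in W$ and $\varphi\colon p\to p$, we have $\varphi g_P=wg_{P'}$ if and only if $P=P'$ and $\varphi$ is an element of the block of $w$.
The same condition is equivalent to $f_P\varphi=f_{P'}w$.
\end{lem}
\begin{proof}
We claim that any noncrossing partition of $\{0,\dots,j\}$ in which $0$ and $j$ share a block, where $j\le m+1$, is induced by the regions of some diagram $a^j\to I$ made of $\kappa$'s.
This is clear for $j=0$.
Otherwise choose $i<i'$ in a common block, with $i'-i$ minimal.
By minimality and the noncrossing condition, all the points between them are singletons.
Applying $\kappa_{i'-i}$ to the strings between $i$ and $i'$ joins these two regions and closes off the intermediate ones.
What remains is a smaller partition of the same sort, and the claim follows by induction.

Let $g_P$ be such a diagram for $P$ with the extra block $\{0,m+1\}$.
If $w$ and $w'$ share a block, then they lie in one region of $g_P$, so $wg_P=w'g_P$.
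Conversely, suppose $\varphi g_P=wg_{P'}$.
The number of occurrences of each generator is an invariant of a morphism, so $\varphi$ contains no $\lambda$'s and one $b$.
Being an endomorphism, it then contains no $\kappa$'s, so it consists of $b$ placed in one of the gaps of $p$.
The partition induced on these gaps is also an invariant, as is the block whose region contains $b$.
This gives the result for $g_P$, and $f_P$ is its mirror image.
\end{proof}

We write $f^\pm$ and $g_k$ for the morphisms associated to $P^\pm$ and $P_k$.

We need a finite substitute for $\cF$.
Define the \textbf{size} of a morphism with domain $a^j$ to be the sum of $j$, the number of generators occurring in it, and the subscripts of all the $\lambda$'s occurring in it.
This bounds the length of every object through which the morphism factors.
Consequently, a composite or tensor product is at least as large as each of its factors, and there are finitely many morphisms of each size.
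These can be listed effectively, since each is a finite class of expressions under the interchange law.

Fix $L$ at least as large as the size of every $f^\pm wg_k$.
Let $\cB$ have objects $I,a,\dots,a^L$ and $\infty$.
Its morphisms are those of $\cF$ of size at most $L$, together with one \textbf{null} morphism from each object to each object; the identity of $\infty$ is null.
Composites and tensor products are computed in $\cF$ when their factors are not null and the result has size at most $L$, and are null otherwise.
Likewise, a tensor product of objects is $\infty$ if it is too long or has $\infty$ as a factor.
Any expression is then either null or computed entirely in $\cF$.
Hence $\cB$ is a finite strict monoidal category, with a strict monoidal functor $\pi\colon\cF\to\cB$ that is injective on morphisms of size at most $L$.
In particular, Lemma~\ref{lem:regions} remains true in $\cB$ for the morphisms $f^\pm$ and $g_k$.

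We note three more properties of $\cB$, which are immediate from the definition.
Its only isomorphisms are identities, its only invertible object is $I$, and a composite can equal $1_I$ only if all its factors do.

\section{Computing by interchange}
\label{sec:interchange}

In this section we forget the tensor product of $\cB$, and adjoin to it 2-cells
\[ \alpha\colon f^-\Rightarrow f^+\qquad\text{and}\qquad \beta_k\colon g_k\Rightarrow g_{k+1}\quad(k\in\Z/d). \]
A \textbf{letter} $(u,\theta,v)$ is one of these 2-cells, say $\theta\colon s\Rightarrow s'$, whiskered formally by morphisms $u$ and $v$ of $\cB$.
It goes from $usv$ to $us'v$.
A \textbf{word} is a path of letters, possibly empty.
Words are composed by concatenation and whiskered letter by letter.
Given $\theta\colon s\Rightarrow s'$ and $\theta'\colon t\Rightarrow t'$, an \textbf{exchange} is a replacement of two adjacent letters, in either direction, of the form
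\[ (u,\theta,wtv)\,(us'w,\theta',v)\ \longleftrightarrow\ (usw,\theta',v)\,(u,\theta,wt'v). \]

A \textbf{head letter} is one of the form $(1_I,\alpha,v)$ with $v\colon p\to I$.
A \textbf{tape letter} is one of the form $(f^\pm w,\beta_k,1_I)$, where $(w,k)$ is a tile.
A word is \textbf{good} if it consists of exactly one head letter and at least one tape letter.
Each tile $(w,k)$ determines an exchange
\begin{equation}\label{eq:move}
(1,\alpha,wg_k)\,(f^+w,\beta_k,1)\ \longleftrightarrow\ (f^-w,\beta_k,1)\,(1,\alpha,wg_{k+1}).
\end{equation}
We call this a \textbf{move} when it is applied to a good word, and we give it the weight of the tile.

\begin{lem}\label{lem:moves}
Every exchange in a good word is a move, so exchanges preserve goodness.
There is a closed walk of moves of odd weight if and only if $M$ accepts.
\end{lem}
\begin{proof}
In an exchange, the letter containing $\theta$ has a right whisker that factors through $t$ or $t'$, and so is not $1_I$.
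In a good word it must therefore be the head letter, so $\theta=\alpha$ and $u=1_I$.
The other letter is a tape letter, so $\theta'=\beta_k$ and $v=1_I$.
By Lemma~\ref{lem:regions}, $w$ shares a block of $P^+$ or $P^-$ with some $w'$ for which $(w',k)$ is a tile.
These blocks lie in $R$ or in $Z$, so $(w,k)$ is a tile too.

A word that admits a move has a head letter $(1,\alpha,zg_k)$ for some $z\in Z$, because $\rho g_0=\rho_lg_0$ and $\rho g_1=\rho_rg_1$.
Replace this letter by the state of $z$.
Replace each letter $(f^\pm\rho,\beta_0,1)$ by the bit $\gamma^\pm(\rho)$, and delete the other tape letters.
By Lemma~\ref{lem:regions} this is well defined, and it produces a vertex of $\Gamma$.
The move by $(\rho,0)$ becomes an application of the rule $\rho$, and all other moves leave the vertex unchanged and have weight $0$.
So a closed walk of odd weight gives one in $\Gamma$, and $M$ accepts by Lemma~\ref{lem:machine}.

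Conversely, suppose given a closed walk in $\Gamma$ of odd weight, on configurations with $n$ bits.
Call a string of $d-1$ tape letters with indices $k=1,\dots,d-1$ a \emph{wire}.
Consider strings in which $n+1$ wires alternate with $n$ tape letters of index $0$, and a head letter $(1,\alpha,zg_k)$ with $z\in Z$ is inserted.
We require that $k$ be the index of the next tape letter (or $0$ at the very end), and that the tape letters use $f^-$ before the head and $f^+$ after it.
The source and target of each of these letters has the form $f^\pm zg_j$ with $z\in Z$, and this does not depend on $z$, since $Z$ is a block of $P^\pm$.
Hence all these strings are words.

Every vertex on our walk is represented by such words, and any two representatives are joined by moves of weight $0$.
Indeed, the tiles $(z,k)$ with a fixed $z$ carry the head from one end of its wire to the other.
If $z$ and $z'$ have the same state, then $zg_k=z'g_k$ for some $k$, so that on the way the head can switch from $z$ to $z'$.
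Finally, an application of $\rho$ is represented by the move $(\rho,0)$, after bringing the head to the appropriate end of its wire with $z=\rho_l$ or $z=\rho_r$.
Thus the walk lifts to a closed walk of moves with the same weight.
\end{proof}

We now make a finite Gray-category out of words.
Call a word \textbf{pure} if it is a single letter containing $\alpha$, or if all of its letters (if any) have the form $(u,\beta_k,1_I)$.
Call it \textbf{dead} if it is neither pure nor good.
The \textbf{profile} of a word records, for each letter, whether the number of its occurrences is $0$, is $1$, is even and at least $2$, or is odd and at least $3$.
The profile determines whether the word is pure, good, or dead.
Two parallel words are \textbf{similar} if both are good, or both are dead, or both are pure and they have the same profile.

\begin{lem}\label{lem:A}
There is a finite Gray-category $A$, computable from $M$, with underlying category $\cB$, whose 2-cells are the similarity classes of words.
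Its 3-cells are all automorphisms.
They form the group $\Z/2$ on each good class, and the trivial group on every other class.
The interchanger $\Sigma(\alpha,w\beta_k)$ is the weight of $(w,k)$, for every tile $(w,k)$.
\end{lem}
\begin{proof}
By putting a word \emph{in a context} we mean whiskering it and then concatenating words on either side.
Suppose that the result of putting $x$ in a context is pure or good.
Then $x$ contains $\alpha$ at most once.
If it contains some $\beta_k$, then it was whiskered trivially on the right, and its letters containing $\beta$'s have trivial right whiskers.
If it contains both $\alpha$ and some $\beta_k$, then it was whiskered trivially on both sides, and is a subword of a good word.
In every case $x$ is pure or good, so dead words stay dead in all contexts.

A good word in a context is good or dead, and which of these happens depends only on the context.
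Words with equal profiles have equal profiles in any context.
Hence similarity is a congruence.
It has finitely many classes, and they can be found by closing the classes of letters under composition.

Whiskering and composition along 1-cells act on 3-cells by addition in $\Z/2$ when the resulting 2-cell is good, and trivially otherwise.
This is associative, because if a good word stays good in some context, then it stays good at all intermediate stages.

Now let $x\colon u\Rightarrow u'$ and $y\colon v\Rightarrow v'$ be nonempty words meeting at an object.
The composites $xv;u'y$ and $uy;xv'$ have at least two letters, one of which has a right whisker different from $1_I$, so they are not pure.
They are joined by exchanges, so by Lemma~\ref{lem:moves} they are both dead or both good.
If they are good, then $x$ is a single letter $(1,\alpha,w_0)$, and $y$ consists of letters $(w_i,\beta_{k_i},1)$ such that each $(w_0w_i,k_i)$ is a tile.
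In that case we put
\[ \Sigma(x,y)=\sum_i \wt(w_0w_i,k_i). \]
Here $x$ and $y$ are pure, and the sum depends only on their profiles.
In all other cases $\Sigma(x,y)$ is the identity.

Each axiom for $\Sigma$ is an equation between automorphisms of a 2-cell, so it need only be checked when that 2-cell is good and $x$ and $y$ are nonempty.
Then $x$ and $y$ have no nontrivial automorphisms, which gives naturality.
In the remaining axioms, both sides are the sum of the weights of the same tiles.
\end{proof}

The empty word is similar only to itself.
Thus in $A$, the only 2-cells that are equivalences are identities, and isomorphic 2-cells are equal.

\begin{prop}\label{prop:yes}
If $M$ does not accept, then there are Gray-functors $A\leftarrow\tilde A\to S$, where $S$ is a strict 3-category, which are the identity on underlying categories and are equivalences on all categories of 2- and 3-cells.
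\end{prop}
\begin{proof}
Let the 2-cells of $\tilde A$ be the words themselves, and let a 3-cell between words be a 3-cell of $A$ between their classes.
With the interchangers of $A$, this is a Gray-category, and $\tilde A\to A$ has the stated properties.

Each exchange gives a 3-cell of $\tilde A$, namely the interchanger of two letters placed in a context.
Let $\cR$ be the groupoid generated by these 3-cells and the identities.
It is closed under whiskering and under composition along 1-cells, and by the Gray-category axioms it contains all interchangers.
A word that is not good has no nontrivial automorphisms.
An automorphism in $\cR$ of a good word is the weight of a closed walk of moves, which vanishes by Lemma~\ref{lem:moves}.
So $\cR$ has at most one arrow between any two words.

We can therefore collapse $\cR$ to identities.
The 2-cells of the quotient $S$ are the components of $\cR$, and its 3-cells are those of $\tilde A$ modulo composition with $\cR$ on both sides.
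The projection is a surjective equivalence on each category of 2- and 3-cells, and all the operations descend since they preserve $\cR$.
All interchangers of $S$ are identities.
\end{proof}

For the converse we need very little of the structure of a functor of higher categories.
Let $\cX$ be a strict 2-category.
By a \textbf{weak map} $h\colon\cX\to A$ we mean a function on objects and pseudofunctors $\cX(X,Y)\to A(hX,hY)$, such that for all $X,Y,Y'$ the two evident pseudofunctors
\[ \cX(X,Y)\times\cX(Y,Y')\longrightarrow A(hX,hY') \]
are pseudonaturally equivalent.
No coherence is required of these equivalences.
Their components are identities, so they are in fact invertible icons.
It follows that $h$ preserves composition of 1-cells, and whiskering and composition of 2-cells, on the nose.

\begin{prop}\label{prop:no}
Suppose given a weak map $h\colon\cX\to A$ and a strict functor $D\colon\cF\to\cX$ such that $h\circ D$ agrees with $\pi$ on objects and morphisms.
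Suppose also that there are 2-cells $\tilde\alpha\colon Df^-\Rightarrow Df^+$ and $\tilde\beta_k\colon Dg_k\Rightarrow Dg_{k+1}$ which $h$ sends to $\alpha$ and $\beta_k$.
Then $M$ does not accept.
\end{prop}
\begin{proof}
Consider a good word $c=x_1\cdots x_n$ that admits a move.
The whiskers, sources, and targets of its letters have size at most $L$, so they lift uniquely to $\cF$.
Using $D$, $\tilde\alpha$, and $\tilde\beta_k$, we obtain composable 2-cells $\tilde x_i$ of $\cX$ with $h\tilde x_i=x_i$.
The constraints of the pseudofunctor $h$ give a 3-cell
\[ \chi(c)\colon\ h\tilde x_1\,;\cdots;\,h\tilde x_n\longrightarrow h(\tilde x_1\,;\cdots;\,\tilde x_n). \]
This is an automorphism of a good class, hence an element of $\Z/2$.
We claim that if a move by $(w,k)$ takes $c$ to $c'$, then $\chi(c)+\chi(c')=\wt(w,k)$.
Then every closed walk has even weight, and we are done by Lemma~\ref{lem:moves}.

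First let $c$ and $c'$ be the two sides of~\eqref{eq:move}.
The 2-cells $\tilde\alpha$ and $(Dw)\tilde\beta_k$ determine a functor
\[ [1]\times[1]\longrightarrow\cX(DI,Dp)\times\cX(Dp,DI). \]
We obtain two pseudofunctors from the square $[1]\times[1]$ to $A(I,I)$, according to whether we compose before or after applying $h$.
For each of them, add its constraints along the two paths around the square.
If we compose first, the sum is $\chi(c)+\chi(c')$, since composition in $\cX$ is strict.
If we apply $h$ first, the sum is $\Sigma(\alpha,w\beta_k)=\wt(w,k)$, since $\alpha$, $w\beta_k$, and the identities have no nontrivial automorphisms.

The two pseudofunctors are related by an invertible icon.
Its components at the four sides of the square are automorphisms of single letters, so they are trivial.
Its component at the diagonal enters once for each path, and so cancels.
Hence the two sums are equal.

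For longer words, compute $\chi$ by first combining the two letters involved in the move.
Their composite in $\cX$ is the same for $c$ and $c'$, by strict interchange, so all the remaining constraints agree.
\end{proof}

\section{Weak 4-categories}
\label{sec:four}

For definiteness, we take weak $n$-categories to be those defined by iterated weak enrichment, starting from sets, in the sense of Gepner and Haugseng~\cite{gh}.
By~\cite{haugseng}, these agree with the $n$-categories of Tamsamani and Simpson, and with the suitably truncated complete $n$-fold Segal spaces.
We will use two facts from~\cite{gh}.
\begin{enumerate}
\item Suppose given a functor preserving finite products from a category (or $(2,1)$-category) $\mathcal{V}$ to weak $(n-1)$-categories.
Then a category enriched in $\mathcal{V}$ determines a weak $n$-category with the corresponding homs, and this construction is functorial and preserves finite products.
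\item A functor is an equivalence if and only if it is essentially surjective and induces equivalences on homs.
\end{enumerate}
The first fact is how strict $n$-categories and bicategories are regarded as weak ones.
A Gray-category is enriched in the cartesian category of 2-categories and pseudofunctors, so it gives a weak 3-category.
In turn, a category enriched in Gray-categories, with their \emph{cartesian} product, gives a weak 4-category.
Our examples are of this very special kind.
Calling such an example \textbf{finite} means that it has finitely many cells, so that it can be given to an algorithm as a collection of tables.

Let $A'$ be any Gray-category with underlying category $\cB$.
We define a category $C(A')$ enriched in Gray-categories, with objects $0,1,2$, by
\[ C(A')(0,1)=C(A')(1,1)=C(A')(1,2)=\cB,\qquad C(A')(0,2)=A'. \]
The homs from $0$ to $0$ and from $2$ to $2$ are terminal, and the remaining ones are empty.
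Composition through the object $1$ is the tensor product of $\cB$, followed by the inclusion $\cB\to A'$ where necessary.
This makes sense because the cells of $A'$ are only ever composed, along an object, with identities.
The construction is functorial for Gray-functors that are the identity on $\cB$, and $C(A')$ is a strict 4-category if $A'$ is a strict 3-category.

\begin{thm}\label{thm:main}
There is an algorithm which, given a Turing machine $N$, produces a finite Gray-category $A$ and a finite weak 4-category $C$ for which the following are equivalent.
\begin{enumerate}
\item $N$ does not halt on the empty tape.
\item $A$ is strictifiable as a pseudo $\TC$-algebra.
\item $C$ is equivalent to a strict 4-category.
\item $C$ is equivalent to a strict $n$-category for some $n\ge4$.
\end{enumerate}
\end{thm}
\begin{proof}
Construct $M$ from $N$ as in \S\ref{sec:machines}, let $A$ be as in Lemma~\ref{lem:A}, and put $C=C(A)$.

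Suppose that $N$ does not halt, so that $M$ does not accept.
The Gray-functors of Proposition~\ref{prop:yes} are equivalences in $\PsAlg{\TC}$, which gives~(2).
They also induce equivalences $C\leftarrow C(\tilde A)\to C(S)$, which gives~(3).
Of course, (3) implies~(4).

Suppose that (2) holds, and let $e\colon S\to A$ be an equivalence of pseudo $\Bicat$-categories with $S$ strict.
Let $\cX$ be the strict 2-category obtained by discarding the 3-cells of $S$.
Then $e$ restricts to a weak map $\cX\to A$.
It identifies the underlying category of $\cX$ with $\cB$, so we may take $D=\pi$.
It is essentially surjective on 2-cells with any given boundary, and isomorphic 2-cells of $A$ are equal, so $\tilde\alpha$ and $\tilde\beta_k$ exist.
By Proposition~\ref{prop:no}, $N$ does not halt.

Finally, suppose that $e\colon S\to C$ is an equivalence of weak $n$-categories, with $S$ strict.
In $C$, the only cells of dimension $1$, $2$, or $3$ that are equivalences are identities, and these have no nontrivial automorphisms.
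This follows from the properties of $\cB$ noted in \S\ref{sec:diagrams} and from Lemma~\ref{lem:A}.
Thus $e$ takes each cell of $S$ of dimension at most $2$ to a well-defined cell of $C$, and it preserves their composites and identities strictly.
Since $e$ is an equivalence, every cell of $C$ of dimension at most $2$ has a preimage, and its source and target can be any given parallel preimages of the source and target in $C$.

Choose objects $X_0,X_1,X_2$ of $S$ over $0,1,2$.
Choose 1-cells $u\colon X_0\to X_1$ and $v\colon X_1\to X_2$ over $I$, and $\tilde a\colon X_1\to X_1$ over $a$.
Then choose 2-cells
\[ 1_{X_1}\Rightarrow 1_{X_1},\qquad \tilde a^\ell\Rightarrow 1_{X_1},\qquad 1_{X_1}\Rightarrow\tilde a^\ell \]
over the images of $b$, $\kappa_\ell$, and $\lambda_\ell$.
The 1- and 2-cells of $S$ from $X_1$ to itself form a \emph{strict} monoidal category, and $\cF$ is free.
So these choices determine a strict monoidal functor from $\cF$ to that category, lying over $\pi$.

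Let $\cX$ be the strict 2-category consisting of the 1-, 2-, and 3-cells of $S$ from $X_0$ to $X_2$.
Whiskering by $u$ and $v$ gives a strict functor $D\colon\cF\to\cX$ lying over $\pi$.
The equivalence $S(X_0,X_2)\to A$ induced by $e$ restricts to a functor $\cX\to A$.
On homs this gives functors from ordinary categories to $(2,1)$-categories, that is, pseudofunctors, and these preserve composition up to equivalence.
So we have a weak map.
As before, $\tilde\alpha$ and $\tilde\beta_k$ exist because $e$ is an equivalence.
Proposition~\ref{prop:no} now shows that $N$ does not halt.
\end{proof}

\begin{cor}\label{cor:undecidable}
For each $n\ge4$, it is undecidable whether a finite weak $n$-category is equivalent to a strict one.
It is also undecidable whether a finite pseudo $\TC$-algebra is strictifiable.
In both cases, the strictifiable objects are not even recursively enumerable, and no first-order sentence picks them out among the finite ones.
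\end{cor}
\begin{proof}
The Turing machines that do not halt are not recursively enumerable, whereas the truth of a first-order sentence in a finite structure is decidable.
\end{proof}

\begin{cor}
There is a finite pseudo $\TC$-algebra which is equivalent to a strict 3-category, but not to any finite strict 3-category.
\end{cor}
\begin{proof}
An equivalence between finite pseudo $\Bicat$-categories consists of finitely many data, subject to decidable conditions.
So the finite Gray-categories that have a finite strict model are recursively enumerable, and cannot include all the strictifiable ones.
\end{proof}

\begin{rmk}
Let $N$ search for a contradiction in ZFC.
If ZFC is consistent, then the resulting finite 4-category is equivalent to a strict one, but by G\"odel's second incompleteness theorem this cannot be proved in ZFC.
\end{rmk}

\begin{rmk}
The 4-category $C$ is very nearly strict.
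Composition along objects is strict in every respect, and the only nontrivial constraints are the interchangers of $A$.
These vanish on endomorphisms of identities, because $f^-w$ is never $1_I$.
Hence all Eckmann--Hilton braidings in $C$ are identities, whether or not $N$ halts.
\end{rmk}

\begin{rmk}
Little depends on our choice of a definition of weak 4-category.
When $N$ runs forever, $C$ is joined to a strict 4-category by two strict maps.
When it halts, the argument uses only the lifting of cells along an equivalence and the notion of a weak map, which involves no coherence axioms for composition along objects.
\end{rmk}

\begin{rmk}
We make no claim about tricategories up to \emph{triequivalence}.
A triequivalence may replace $\cB$ by a free category, in which the equations of Lemma~\ref{lem:regions} no longer hold on the nose.
In dimension four these equations follow from interchange, and the proof of Theorem~\ref{thm:main} shows that they cannot be resolved away.
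\end{rmk}

\end{document}
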